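\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition*}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title{The Complexity of Optimal Incentivized Exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner recommends actions to a sequence of selfish agents and learns the reward of an action only when someone takes it. Kremer, Mansour and Perry found the welfare-maximizing policy for two actions, and the problem for arbitrarily many actions has remained open outside special cases. We resolve it in the negative. Deciding whether a given welfare level is attainable is PSPACE-complete, even when rewards are independent and take at most three values each. Optimal policies cannot be run in polynomial time unless $\mathrm{PSPACE}=\mathrm{BPP}$, and they have no polynomial-size circuits unless $\mathrm{PSPACE}=\Sigma_2^p$. If prior means are required to be distinct, the decision problem is still $\#$P-hard, also for continuous priors with common full support.
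\end{abstract}

\section{Introduction}\label{sec:int}

A recommendation platform learns about products only through the people it advises. Each of them wants the product that looks best today, whereas society gains when some of them try the others. A platform that cannot pay for experiments must obtain them by pooling. It issues the same recommendation in cases where it benefits the agent and in cases where it benefits later agents, in proportions that keep the recommendation worth following.

\citet*{KMP} solved this problem for two actions whose rewards are fixed but initially unknown. Their optimal policy is a threshold rule. It splits the possible rewards of the a priori better action into intervals and assigns each interval to the agent who will explore the other action. \citet{CM} state the extension to any number of actions as an open problem. They solve it when all actions except the a priori best one have rewards in $\{-1,+1\}$, and their policy is again explicit and easy to run.

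We show that, under standard complexity assumptions, no such solution exists in general. The planner's problem is PSPACE-complete for independent rewards with at most three values each. The obstacle lies in the policy itself as well as in the evaluation of welfare. A program that runs optimal policies could be used to decide every problem in PSPACE. Even with unlimited time for preparation, the planner cannot in general store an optimal policy in a small circuit.

The source of the difficulty is that a recommendation must be credible against every alternative at once. Consider an action with a low mean and a very large upside. The first time it is recommended, the agent must believe that each of the other actions is likely to have disappointed. The planner therefore spends the earlier periods collecting bad news about all of them, and she can use this news only in the right proportions. An entropy inequality bounds the probability with which she can do so. We show that the bound is attained exactly when she can steer every sequence of observations to a history of the same likelihood, and that this steering problem encodes quantified Boolean formulas.

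Two limits of the results should be kept in mind. They concern exact optimality and do not exclude good approximations. In addition, the PSPACE-hard instances contain pairs of actions with equal prior means. For distinct means we prove $\#$P-hardness only.

Section \ref{sec:lit} discusses related work and Section \ref{sec:mod} sets up the model. Section \ref{sec:ex} explains the mechanism with four actions. Section \ref{sec:gen} states the main theorems, and Section \ref{sec:dis} treats distinct means and continuous priors. Section \ref{sec:con} closes with open questions. The Appendix contains the proofs.

\section{Literature Review}\label{sec:lit}

The model is that of \citet{KMP}, in the many-action formulation of \citet{CM}. We use two observations from these papers. Actions can be introduced only in decreasing order of prior means, and a small amount of past exploration can finance a larger amount of new exploration. \citet{CH} characterize optimal recommendations for a single product in continuous time. \citet*{MSS} and \citet{SS} allow many actions and noisy rewards, and bound regret and sample complexity. Our question is whether the exactly optimal policy can be found.

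The closest hardness results are static. \citet*{GNR} prove that membership in the polytope of Chow parameters is $\#$P-hard. Building on their approach, \citet{DX} prove that the sender's optimal value in Bayesian persuasion with independent actions is $\#$P-hard. Our Theorem \ref{thm:dis} is in the same spirit and relies on the former result. As \citet{GNR} emphasize, a value can be hard to compute while the optimal mechanism is easy to run. Theorems \ref{thm:main} and \ref{thm:run} go further in two respects: they give the exact complexity class, and they apply to the policy. Both use the fact that our planner chooses adaptively what to learn.

The view of sequential decisions as games against nature is due to \citet{Pap}. \citet{PT} show that partially observed Markov decision processes are PSPACE-hard and deduce that optimal controllers are unlikely to be small. Our argument about circuits follows theirs. Our argument about algorithms plays two strategies against each other, as in the refereed games of \citet{FK}. Encoding linear equations by products of primes is the familiar device behind the hardness of \textsc{Subset Product}. What is new is the way the game enters the model. The planner has no transition law or payoff function in which a formula could be written, so it has to be expressed through independent priors and incentive constraints.

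\section{The Model}\label{sec:mod}

\subsection{Primitives}

\paragraph{Actions.} There are $K$ actions. Action $i$ has a reward $X_i$ with prior mean $\mu_i$. Rewards are independent, and each is drawn once and for all from a commonly known prior.

\paragraph{Agents.} In each period $t=1,\dots,T$ a new agent takes one action and receives its reward. The agent knows $t$ and the planner's policy, and observes nothing but his own recommendation.

\paragraph{Planner.} The planner commits to a possibly randomized \emph{policy}. It selects the recommendation $\sigma_t$ on the basis of earlier recommendations and the rewards they revealed.

\subsection{Incentives and Welfare}

A policy is \emph{Bayesian incentive compatible} (BIC) if
\begin{equation}\label{eq:bic}
\E\big[(X_j-X_i)\,\I\{\sigma_t=j\}\big]\geqslant0\qquad\text{for all }t,i,j.
\end{equation}
Its welfare is $W=\sum_{t=1}^T\E[X_{\sigma_t}]$. We write $W^*$ for the supremum of $W$ over BIC policies, and call a BIC policy \emph{optimal} if it attains $W^*$. A recommendation is \emph{greedy} if it has the highest expected reward given the planner's information. Greedy recommendations contribute a nonnegative amount to each constraint in \eqref{eq:bic}.

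\subsection{Computational Problems}

An \emph{instance} lists $T$ in unary, together with the finitely many values of each reward and their probabilities, as rationals in binary. The problem \textsc{Welfare} asks, given an instance and a rational $w$, whether $W^*\geqslant w$.

We also ask whether the planner can act optimally without computing $W^*$. Since fair coins cannot produce every probability exactly, we allow a small sampling error.

\begin{definition*}
A randomized program, which alternately outputs recommendations and receives the rewards they reveal, \emph{runs} a policy \emph{with precision $\ell$} if, for every possible reward vector, the law of its recommendation sequence is within total variation distance $2^{-\ell}$ of the law under that policy.
\end{definition*}

A \emph{circuit program} consists of one Boolean circuit per period. Each circuit reads the past rewards and a common string of random bits.

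\section{An Example with Four Actions}\label{sec:ex}

This section is informal. Let action $0$, the \emph{target}, pay $G$ or $-G$ with equal probabilities, where $G$ is very large. Actions $1,2,3$ are \emph{tests}. A test ordinarily pays about $1$, unless it is \emph{flagged}, in which case it pays about $-1$. The flag probabilities are $1/3$, $1/2$ and $1/4$, respectively. Each test also has a very rare jackpot that brings its mean up to about $1$. Tests $2$ and $3$ have equal means, and test $1$ has a slightly higher one.

The first agent will take only test $1$. The second can be sent to test $2$ or test $3$ but not to the target, since he knows that both tests are untried and better on average. The target can thus first be tried in period $3$. Once it has been tried with positive probability, its upside is large enough to persuade the fourth agent to try it in all remaining cases. Up to terms that are small relative to $G$, welfare is therefore determined by the probability of recommending the target in period $3$.

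The third agent follows this recommendation only if, conditional on receiving it, each test has been found flagged with probability at least $1/2$. Only one of tests $2$ and $3$ has been tried. So the tried one must be flagged, and each of the two must account for half of the recommendations.

Suppose the planner ignores the first observation, and tries test $2$ with probability $1/3$ and test $3$ otherwise. She finds each of them flagged with probability $1/6$. However, test $1$ is flagged in only a third of these cases, so some of them must be discarded. She does better by trying test $2$ when test $1$ is flagged and test $3$ when it is not. The two useful histories then have probabilities
\[
\tfrac13\cdot\tfrac12=\tfrac16\qquad\text{and}\qquad\tfrac23\cdot\tfrac14=\tfrac16 .
\]
Pooling them meets all three requirements with nothing discarded, and Lemma \ref{lem:ent} shows that the total of $1/3$ cannot be improved. The planner has answered nature's move so as to equalize the likelihoods of the two histories. With many rounds, doing so is as hard as winning a general game.

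\section{The Model with Many Actions}\label{sec:gen}

Our first result determines the complexity of the planner's problem.

\begin{theorem}\label{thm:main}
\textsc{Welfare} is $\mathrm{PSPACE}$-complete under polynomial-time many-one reductions. It remains so when every reward lies in $[0,1]$ and takes at most three values.
\end{theorem}

The result does not come from a shortage of time. The reduction works for every horizon beyond the period in which the exploration of the target can be completed. It does require many actions. For fixed $K$ the planner has polynomially many information states, and her problem is a linear program of polynomial size in the probabilities of pairs of states and recommendations.

Our second result concerns the policy.

\begin{theorem}\label{thm:run}
Consider instances in which every reward lies in $[0,1]$ and takes at most three values.
\begin{enumerate}
\item Suppose a randomized algorithm, given an instance and $\ell$, runs some optimal policy with precision $\ell$ in time polynomial in $\ell$ and the size of the instance. Then $\mathrm{PSPACE}=\mathrm{BPP}$.
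\item Suppose that for every instance and every $\ell$, some optimal policy is run with precision $\ell$ by a circuit program whose size is bounded by a fixed polynomial in $\ell$ and the size of the instance. Then $\mathrm{PSPACE}=\Sigma_2^p$.
\end{enumerate}
\end{theorem}

The second part places no limit on the effort spent finding the circuits. Unless the stated collapse occurs, it thus excludes every characterization of optimal policies by an efficiently evaluated rule with polynomially many thresholds, indices or multipliers of polynomial length, however hard these parameters are to compute.

The proofs pass through an auxiliary \emph{screening problem}, which retains only the flags of the example. Lemma \ref{lem:ent} bounds its value and identifies equality with winning a game. Lemma \ref{lem:tr} embeds any screening problem in the planner's problem. The jackpots are needed for this step. By abandoning exploration after a jackpot, the planner ensures that a request to try a new test never suggests that an earlier test is better than its prior mean. This leaves her free to choose tests adaptively.

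\section{Distinct Means and Continuous Priors}\label{sec:dis}

The literature often assumes that prior means are distinct, or that priors are continuous with common full support. Neither assumption makes the problem tractable. For the second, we describe priors by piecewise constant densities with rational values and breakpoints.

\begin{theorem}\label{thm:dis}
\leavevmode
\begin{enumerate}
\item \textsc{Welfare} is $\#\mathrm{P}$-hard under Turing reductions when all prior means are distinct and every reward takes at most three values.
\item For piecewise constant densities that are positive on all of $[0,1]$, \textsc{Welfare} is $\mathrm{PSPACE}$-hard. It is $\#\mathrm{P}$-hard if, in addition, all prior means are distinct.
\end{enumerate}
\end{theorem}

With distinct means, at most one new action becomes available in each period. In our construction the planner then has no choice of what to learn, and the remaining difficulty is to decide which histories to pool.

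\section{Conclusion}\label{sec:con}

The simplicity of optimal incentivized exploration with two actions does not extend to many. When a recommendation must be credible against many alternatives, the planner has to gather evidence in exact proportions, and this task is complete for polynomial space. Two questions remain. One is the exact complexity with distinct means, which we place between $\#$P-hardness and PSPACE. The other is the existence of an approximation scheme that keeps incentives exact, since our reductions use exponentially small differences in welfare.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand\thesubsection{A.\arabic{subsection}}

\subsection{Supplementary Lemmas}

A \emph{screening problem} has $k$ tests, partitioned into stages $S_1,\dots,S_n$ of one or two tests each. Test $i$ has a flag $R_i\in\{0,1\}$ with $\P(R_i=1)=p_i\in(0,1)$, and a quota $\theta_i\in(0,1]$. Flags are independent, all parameters are rational, and tests in two-test stages have quota $1/2$.

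A \emph{plan} reads the flag of exactly one test from each stage, in order, and then accepts or rejects. It may adapt and randomize, so it is a lottery over finitely many deterministic plans. Let $N_i$ indicate that test $i$ is read, and let $A$ be the event of acceptance. The plan is \emph{feasible} if
\[
d_i:=\E\big[(N_iR_i-\theta_i)\,\I_A\big]\geqslant0\qquad\text{for all }i.
\]
The \emph{value} $F$ is the maximum of $\P(A)$ over feasible plans. Let $D$ be the product of the denominators of all $p_i$ and $\theta_i$, and put $\Lambda_m:=(m+1)!\,D^{m+1}$ and $\Lambda:=\Lambda_k$. For a deterministic plan, the numbers $d_i$ and the probabilities of all events are multiples of $1/D$ in $[-1,1]$.

\begin{lemma}\label{lem:lp}
Let $g_0,\dots,g_m$ assign to each deterministic plan a multiple of $1/D$ in $[-1,1]$, and extend them linearly to lotteries. Suppose some plan has $g_1,\dots,g_m\geqslant0$, and let $v^*$ be the maximum of $g_0$ over such plans. Then $v^*$ is a rational with denominator at most $\Lambda_m$. Moreover, for $e\geqslant0$, every plan with $g_1,\dots,g_m\geqslant-e$ has $g_0\leqslant v^*+m\Lambda_me$.
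\end{lemma}

\begin{proof}
By linear programming duality, $v^*$ is the minimum of $v$ over pairs $(v,y)$ with $y\in\mathbb{R}^m_+$ and $v\geqslant g_0+\sum_iy_ig_i$ for every deterministic plan. This polyhedron contains no line, so the minimum is attained at a vertex. The vertex solves $m+1$ independent equations whose coefficients and right-hand sides are, after scaling, integers of absolute value at most $D$. By Cramer's rule, its coordinates have numerators and denominators of absolute value at most $\Lambda_m$. In particular $y_i\leqslant\Lambda_m$, and the inequality $g_0\leqslant v^*-\sum_iy_ig_i$, which extends to lotteries, gives the last claim.
\end{proof}

For the next lemma, suppose that all quotas are $1/2$ and that $p_i\leqslant1/2$ in one-test stages. We record stage $s$ by a sign $z_s\in\{+1,-1\}$.
\begin{itemize}
\item In a one-test stage, $z_s=+1$ means that the test is flagged. We let $q_s(+1)$ be its flag probability and $q_s(-1):=1-q_s(+1)$.
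\item In a two-test stage, the tests are labelled $\pm1$ and $z_s$ is the label of the test that is read. We let $q_s(\pm1)$ be the two flag probabilities.
\end{itemize}
Let $u$ be the number of one-test stages, and define
\[
q(z):=\prod_{s=1}^nq_s(z_s),\qquad P^*:=2^u\prod_{s=1}^n\sqrt{q_s(+1)\,q_s(-1)}.
\]
Call $z$ \emph{balanced} if $q(z)=2^{-u}P^*$. In the \emph{balancing game}, the signs are chosen publicly and in order, by the planner in two-test stages and by an opponent in one-test stages. The planner wins if $z$ is balanced.

Finally, let $C$ be the event that every test read in a two-test stage is flagged. Let $L$ be the event that $C$ occurs and, in addition, the plan rejects or $z$ is unbalanced.

\begin{lemma}\label{lem:ent}
We have $0<F\leqslant P^*$, and $F=P^*$ if and only if the planner has a winning strategy in the balancing game. Every feasible plan with $\P(A)=P^*$ has $\P(L)=0$.
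\end{lemma}

\begin{proof}
To see that $F>0$, choose tests uniformly at random, reject outside $C$, and accept on $C$ with probability $\min_{z'}q(z')/q(z)$. Conditional on acceptance, $z$ is uniform, so all quotas are met.

Now take any feasible plan with $P:=\P(A)>0$, and let $Q$ be the law of $z$ conditional on $A$. In a two-test stage, the two variables $N_iR_i$ sum to at most $1$, and each has conditional mean at least $1/2$. Hence $A\subseteq C$ almost surely, and $Q(z_s=+1)=1/2$. In a one-test stage, $Q(z_s=+1)\geqslant1/2$ and $q_s(+1)\leqslant q_s(-1)$. Summing over stages,
\begin{equation}\label{eq:marg}
\E_Q[\log q(z)]\leqslant\log(2^{-u}P^*).
\end{equation}

For a two-test stage $s$, let $\pi_s(z_s\mid z_{<s})$ be the probability of reading test $z_s$, given that the earlier signs are $z_{<s}$ and that all tests read in earlier two-test stages were flagged. Set it to $1/2$ if this condition has probability zero. Let $\pi(z)$ be the product of these probabilities. Then $\bar\pi:=2^{-u}\pi$ is a probability distribution on $\{\pm1\}^n$, and
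\begin{equation}\label{eq:dom}
P\cdot Q(z)=\P(A,z)\leqslant\P(C,z)=\pi(z)\,q(z).
\end{equation}
Taking logarithms, averaging under $Q$, and using \eqref{eq:marg}, we obtain
\[
\log P\leqslant\log P^*-\sum_zQ(z)\log\frac{Q(z)}{\bar\pi(z)}.
\]
The sum is a relative entropy, so it is nonnegative and vanishes only if $Q=\bar\pi$. Thus $P\leqslant P^*$.

If $P=P^*$, then $Q=\bar\pi$, and \eqref{eq:dom} is an equality whenever $\pi(z)>0$. For each such $z$, the plan therefore accepts almost surely on $C$, and $q(z)=2^{-u}P^*$. This gives $\P(L)=0$. It also shows that the planner wins by always choosing a sign with $\pi_s(z_s\mid z_{<s})>0$.

Conversely, suppose she has a winning strategy. Since $q(z)q(-z)=(2^{-u}P^*)^2$, the vector $-z$ is balanced whenever $z$ is. So the mirror strategy, obtained by reversing all signs of both players, also wins. Let the plan follow each of the two with probability $1/2$ and accept exactly on $C$. Under either strategy, each of the $2^u$ sequences of opponent's signs contributes $2^{-u}P^*$ to the probability of acceptance. Hence $\P(A)=P^*$. Conditional on $A$, the law of $z$ is invariant under $z\mapsto-z$, so the plan is feasible.
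\end{proof}

The last lemma applies to arbitrary screening problems. To cover continuous priors at the same time, call independent rewards $\tilde X_i$ a \emph{$\zeta$-spread} of the rewards $X_i$ if $X_i$ is a function of $\tilde X_i$, $\E[\tilde X_i\mid X_i]=X_i$, and $\E|\tilde X_i-X_i|\leqslant\zeta$ for all $i$.

\begin{lemma}\label{lem:tr}
Given a screening problem with $F>0$, a rational $\eta\in(0,1)$ and a horizon $T\geqslant n+2$, one can compute in polynomial time an instance with at most three values per reward, and rationals $G,\zeta>0$, such that
\begin{equation}\label{eq:tr}
\left|\frac{2W^*}{G}-(F+T-n-2)\right|\leqslant\frac\eta2
\end{equation}
holds for this instance and for each of its $\zeta$-spreads. If all stages have one test, the prior means are distinct.
\end{lemma}

\begin{proof}
\textbf{Step 1. The instance.} Put
\[
b:=\left\lceil\frac{20k\Lambda n^2}{\eta}\right\rceil,\quad
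\zeta:=\frac1{b(b+1)},\quad
\kappa:=\frac{\eta}{8k},\quad
\lambda:=\frac\eta8,\quad
\gamma:=\frac{\lambda\min_ip_i}{8n}.
\]
There is one action for each test. For $i\in S_s$ let $\mu_i:=1+\gamma(n-s)$. Let $b_i:=b$ if $|S_s|=1$ and $b_i:=0$ otherwise. Independently of everything else, test $i$ hits a \emph{jackpot} with probability $\kappa$. Without a jackpot, $X_i$ equals
\begin{equation}\label{eq:ord}
O_i:=\mu_i\left(1-\frac{b_i+R_i}{b_i+\theta_i}\right)=\frac{\mu_i(\theta_i-R_i)}{b_i+\theta_i}.
\end{equation}
With a jackpot, $X_i$ equals $(\mu_i-(1-\kappa)\E O_i)/\kappa$, so that $\E X_i=\mu_i$. Note that $O_i\leqslant\mu_i$, that $O_i\leqslant0$ when $R_i=1$, and that the jackpot exceeds $\mu_i$.

Let $B$ be the largest absolute value of any test reward, and let $G:=\lceil8\Lambda T(B+1)/\eta\rceil$. The last action is the target, whose reward $X_0$ is $G$ or $-G$ with equal probabilities. All these numbers have polynomial length, and the claim about distinct means is clear.

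In Steps 2 and 3 we fix a BIC policy for a $\zeta$-spread $\tilde X$. This includes the case $\tilde X=X$.

\medskip\noindent
\textbf{Step 2. Almost surely, no test of stage $s$ is recommended before period $s$, and the target is not recommended before period $n+1$.} Regard the target as stage $n+1$, and use induction on $t\leqslant n$. Suppose that no action from stages $t,\dots,n+1$ was tried before period $t$. Take $i\in S_t$ and any $j$ from a later stage. Both rewards are independent of $\sigma_t$, so \eqref{eq:bic} reads $(\mu_j-\mu_i)\P(\sigma_t=j)\geqslant0$. Since $\mu_j<\mu_i$, this forces $\P(\sigma_t=j)=0$.

\medskip\noindent
\textbf{Step 3. The upper bound on welfare.} Let $H:=\{\sigma_{n+1}=0\}$, and let $N_i$ now indicate that test $i$ is tried in periods $1,\dots,n$. The event $H\cap\{N_i=0\}$ is independent of $X_i$, and $X_i\geqslant O_i$. Also $\E[\tilde X_0\I_H]=0$ by Step 2. Hence \eqref{eq:bic} gives
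\[
0\geqslant\E[\tilde X_i\I_H]\geqslant\mu_i\,\E\left[\left(1-\frac{N_i(b_i+R_i)}{b_i+\theta_i}\right)\I_H\right]-\zeta .
\]
Since $\mu_i\geqslant1$ and $(b_i+\theta_i)\zeta\leqslant1/b$, it follows that
\begin{equation}\label{eq:key}
\E[N_i(b_i+R_i)\I_H]\geqslant(b_i+\theta_i)\P(H)-1/b .
\end{equation}
This has two consequences:
\begin{equation}\label{eq:two}
\E[(N_iR_i-\theta_i)\I_H]\geqslant-\frac1b,
\qquad
\E\Big[\Big(\sum_{i\in S_s}N_i-1\Big)\I_H\Big]\geqslant-\frac2b .
\end{equation}
The first uses $N_i\leqslant1$. For the second, in a one-test stage divide \eqref{eq:key} by $b$ and use $N_iR_i\leqslant1$. In a two-test stage, add the two inequalities \eqref{eq:key}.

Call the history \emph{regular} if $\sigma_s\in S_s$ for every $s\leqslant n$. By Step 2,
\[
Z_s:=(n-s+1)-\sum_{r\geqslant s}\sum_{i\in S_r}N_i
\]
is a nonnegative integer, and \eqref{eq:two} gives $\E[Z_s\I_H]\leqslant2n/b$. If all $Z_s$ vanish, exactly one test is tried from each stage, and Step 2 then forces the history to be regular. Therefore $\P(H\text{ and not regular})\leqslant2n^2/b$.

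Define the \emph{induced plan} as follows. It simulates the policy, generating jackpots and spreads with its own randomness, and reads the recommended tests as long as they come from the current stage. If the policy departs from this order, the plan reads arbitrary tests in the remaining stages and rejects. Otherwise it accepts exactly when the target is recommended in period $n+1$. By \eqref{eq:two}, the induced plan satisfies
\begin{equation}\label{eq:ind}
\P(A)\geqslant\P(H)-2n^2/b,\qquad d_i\geqslant-3n^2/b\quad\text{for all }i.
\end{equation}
Lemma \ref{lem:lp} now yields $\P(H)\leqslant F+5k\Lambda n^2/b\leqslant F+\eta/4$.

In any period, $\E[X_0\I\{\sigma_t=0\}]$ is at most $G/2$ times the probability that the target was tried earlier. That probability is $0$ for $t\leqslant n+1$ and $\P(H)$ for $t=n+2$. Tests contribute at most $B$ per period, and the spread at most $(k+1)\zeta\leqslant1$. By the choice of $G$,
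\begin{equation}\label{eq:up}
2W/G\leqslant\P(H)+(T-n-2)+\eta/4\leqslant F+(T-n-2)+\eta/2 .
\end{equation}

\medskip\noindent
\textbf{Step 4. A BIC policy.} It suffices to work with the rewards $X_i$, because a policy that uses only these has the same incentives and welfare under any spread. With probability $1-\lambda$, the planner secretly adopts a feasible plan with $\P(A)=F$. With probability $\lambda$, she adopts the plan that chooses tests uniformly and always rejects. She makes the following \emph{prescribed} recommendations, and is greedy in all other cases.
\begin{enumerate}
\item In period $s\leqslant n$, if she has seen no jackpot, she recommends the test that the plan reads.
\item In period $n+1$, if she has seen no jackpot and the plan accepts, she recommends the target.
\item In period $n+2$, she recommends the target unless she has observed $X_0=-G$.
\end{enumerate}
We need to check \eqref{eq:bic} only on the events where recommendations are prescribed.

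Let $E$ be the event that $j\in S_s$ is prescribed in period $s$. On $E$, the target and all tests from stages $s,\dots,n$ are untried and have means at most $\mu_j$, so their constraints hold. A test $i$ from an earlier stage has conditional expected reward at most $\mu_i\leqslant\mu_j+n\gamma$. If it was read and flagged, its reward is at most $0\leqslant\mu_j-1$. The uniform plan alone gives
\[
\P(E,\ i\text{ read and flagged})\geqslant\lambda(1-\kappa)^np_i/4\geqslant\lambda p_i/8\geqslant n\gamma .
\]
Hence $\E[(X_j-X_i)\I_E]\geqslant-n\gamma+n\gamma=0$.

Next let $E$ be the event that the target is prescribed in period $n+1$. Every run of a plan reads $n$ tests, so conditioning on the absence of jackpots among them does not change the law of the run. Thus
\[
h:=\P(E)=(1-\lambda)(1-\kappa)^nF\geqslant(1-\eta/4)F .
\]
On $E$, the conditional expected reward of test $i$ is $\mu_i(\theta_i-N_iR_i)/(b_i+\theta_i)$. For a test that was read this is \eqref{eq:ord}, and an unread test has $b_i=0$ and mean $\mu_i$. Feasibility of the plan gives $\E[X_i\I_E]\leqslant0=\E[X_0\I_E]$.

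Finally, Lemma \ref{lem:lp} and $F>0$ imply $F\geqslant1/\Lambda$, so $h\geqslant1/(2\Lambda)$. The prescribed recommendation in period $n+2$ therefore contributes at least $hG/2-B\geqslant0$ to each of its constraints.

\medskip\noindent
\textbf{Step 5. The lower bound on welfare.} Under this policy, the expected reward is at least $-B$ in each of the first $n+1$ periods, at least $hG/2-B$ in period $n+2$, and at least $G/2-B$ afterwards. Therefore
\[
2W^*/G\geqslant h+(T-n-2)-\eta/4\geqslant F+(T-n-2)-\eta/2 .
\]
Together with \eqref{eq:up}, this proves \eqref{eq:tr}.
\end{proof}

A common increasing affine transformation of all rewards preserves incentives and transforms welfare in a known way. We use this without further comment to place rewards in $[0,1]$.

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Step 1. Quantified formulas reduce to a game with linear equations.}
It is PSPACE-complete to decide whether a quantified Boolean formula $\Psi$, in prenex form with a 3-CNF matrix, is true \citep{SM}. Introduce signs in the following order. The first is a reference sign $\rho$, chosen by the planner. Then comes one sign for each variable of $\Psi$, in the order of quantification, chosen by the planner if the variable is existential and by the opponent otherwise. Last come two auxiliary signs for each clause, chosen by the planner.

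Interpret a variable as true when its sign equals $\rho$. Represent a literal by the sign of its variable, reversed if the literal is negated. For a clause with literals $l_1,l_2,l_3$ and auxiliary signs $a,a'$, impose
\[
l_1+l_2+l_3+a+a'-\rho=0 .
\]
This can be solved for $a,a'\in\{\pm1\}$ exactly when $l_1+l_2+l_3\neq-3\rho$, that is, when the clause is satisfied. Collect all signs in a vector $z\in\{\pm1\}^n$ and write the equations as $Mz=0$. The entries of $M$ are integers of absolute value at most $3$, and the planner can force $Mz=0$ if and only if $\Psi$ is true.

\paragraph{Step 2. This game is a balancing game.}
Let $r_e$ be the $e$-th prime, where $e$ indexes the rows of $M$, and put $\omega_s:=\prod_er_e^{M_{es}}$. Negating a column of $M$ only renames the two moves at that stage, so we may assume that $\omega_s\leqslant1$ for all $s$. Take a two-test stage for each move of the planner and a one-test stage for each move of the opponent. Set all quotas to $1/2$, and let
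\[
q_s(\pm1):=\frac{\omega_s^{\pm1}}{\omega_s+\omega_s^{-1}} .
\]
These rationals have polynomial length, and $q_s(+1)\leqslant1/2$. We have
\[
P^*=\frac{2^u}{\prod_s(\omega_s+\omega_s^{-1})},
\qquad
\frac{q(z)}{2^{-u}P^*}=\prod_s\omega_s^{z_s}=\prod_er_e^{(Mz)_e}.
\]
By unique factorization, $z$ is balanced if and only if $Mz=0$. Lemma \ref{lem:ent} shows that $F=P^*$ if $\Psi$ is true, and $0<F<P^*$ otherwise.

\paragraph{Step 3. \textsc{Welfare} is PSPACE-hard.}
If $\omega_s=\alpha/\beta$ in lowest terms, then $q_s(\pm1)$ has denominator $\alpha^2+\beta^2$, and $(\omega_s+\omega_s^{-1})^{-1}=\alpha\beta/(\alpha^2+\beta^2)\leqslant1/2$. So $P^*$ is a multiple of $1/D$ in $(0,1]$. By Lemma \ref{lem:lp}, $F<P^*$ implies $F\leqslant P^*-1/(D\Lambda)$. Apply Lemma \ref{lem:tr} with $\eta:=1/(2D\Lambda)$ and any polynomially bounded $T\geqslant n+2$, and put
\[
w:=\frac G2\,\big(P^*-\eta+T-n-2\big).
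\]
By \eqref{eq:tr}, $W^*>w$ if $\Psi$ is true and $W^*<w$ if it is false.

\paragraph{Step 4. \textsc{Welfare} is in PSPACE.}
Associate with each policy, BIC or not, the vector consisting of its welfare and the $TK^2$ left-hand sides of \eqref{eq:bic}. These vectors form a polytope $\mathcal P$, the convex hull of the vectors of deterministic policies. Its vertices have polynomial encoding length, since the product of all denominators in the input is a common denominator of their coordinates.

A linear function on $\mathcal P$ has the form $\sum_t\E[\sum_ic_{t,\sigma_t,i}X_i]$. It is maximized by backward induction on the tree of histories, with $\mu_i$ in place of each unobserved $X_i$. The tree has depth $T$. A depth-first traversal, which stores at each level the vector of the best continuation found so far and a partial sum, finds a maximizing point in polynomial space.

For rational polyhedra with a given bound on the encoding length of their vertices or facets, strong optimization and strong separation reduce to each other in oracle-polynomial time \citep[Theorem 6.4.9]{GLS}. We thus obtain a separation procedure for $\mathcal P$. Adding the explicit constraints \eqref{eq:bic} gives one for the BIC part of $\mathcal P$, and a second use of the equivalence maximizes welfare over that part. The whole computation takes polynomial time with a polynomial-space oracle, and hence polynomial space. \qed

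\subsection{Proof of Theorem \ref{thm:run}}

\paragraph{Step 1. If $\Psi$ is true, optimal policies make $L$ very unlikely.}
Take the screening problem built from a true formula $\Psi$ above, so that $F=P^*$. Apply Lemma \ref{lem:tr} with $T=n+2$ and
\[
\eta:=\frac1{24D(k+1)\Lambda_{k+1}} .
\]
Fix any optimal policy. By \eqref{eq:tr} and the first inequality in \eqref{eq:up}, $\P(H)\geqslant P^*-3\eta/4$. By \eqref{eq:ind}, its induced plan has $\P(A)-P^*\geqslant-\eta$ and $d_i\geqslant-\eta$ for all $i$.

Now use Lemma \ref{lem:lp} with the objective $\P(L)$ and the $k+1$ constraint functions $d_1,\dots,d_k$ and $\P(A)-P^*$. By Lemma \ref{lem:ent}, the constraints can be met and the maximum is $0$. Hence the induced plan has $\P(L)\leqslant1/(24D)$.

\paragraph{Step 2. A program that runs an optimal policy wins the game.}
We turn a policy or program into a player as follows. Suppose it recommends a test from $S_s$ in period $s$. In a two-test stage, we take the label of this test as its move and report the flagged reward without a jackpot. In a one-test stage, we report the reward without a jackpot that corresponds to the opponent's move. If it recommends anything else, it \emph{gives up}, and all its remaining moves are $+1$. The player \emph{fails} if it gives up or the final vector $z$ is unbalanced.

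Fix a sequence $y\in\{\pm1\}^u$ of opponent's moves. Playing against $y$ is the same as facing one particular reward vector $x(y)$. In this vector there are no jackpots, all tests in two-test stages are flagged, the other flags are given by $y$, and $X_0=-G$. These vectors are distinct, and each has probability at least $(1-\kappa)^k/(2D)\geqslant1/(4D)$. When the rewards are $x(y)$, failure of the policy implies the event $L$ for its induced plan. By Step 1, for an optimal policy,
\[
\sum_y\P(\text{failure against }y)\leqslant4D\cdot\P(L)\leqslant1/6 .
\]
For a program that runs this policy with precision $\ell=n+3$, the sum is at most $1/6+1/8<1/3$. So, with probability at least $2/3$ over its random bits, the program wins against all $y$ simultaneously. It then wins against every adaptive opponent.

\paragraph{Step 3. Part 1.}
Let $\Psi$ be any quantified formula with 3-CNF matrix $\psi$. Its negation $\Psi'$ is obtained by reversing the quantifiers and writing $\neg\psi$ in 3-CNF with the help of new existential variables, quantified last. Build the instances for $\Psi$ and $\Psi'$, and use the assumed algorithm to obtain a player for each.

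Let both players choose their reference signs. Then assign the variables of $\Psi$ in order. Each variable is set by the player for whom it is existential, and its truth value is passed to the other player as an opponent's move. Finally, output the value of $\psi$.

Exactly one of $\Psi$ and $\Psi'$ is true. By Step 2, with probability at least $2/3$ the player of the true formula wins whatever the other does, and then the output is the truth value of $\Psi$. The procedure takes polynomial time, so $\mathrm{PSPACE}\subseteq\mathrm{BPP}$. The reverse inclusion always holds.

\paragraph{Step 4. Part 2.}
Consider the following statement: there exist a circuit program within the assumed size bound for $\ell=n+3$, and a value of its random bits, such that for all $y$ the resulting player does not fail. If $\Psi$ is true, the statement holds by Step 2. If the statement holds, the player is a winning strategy, so $\Psi$ is true. The statement has the form $\exists\forall$ with a polynomial-time predicate. Hence $\mathrm{PSPACE}\subseteq\Sigma_2^p$, and the reverse inclusion again always holds. \qed

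\subsection{Proofs for Section \ref{sec:dis}}

\paragraph{Proof of Theorem \ref{thm:dis}, part 1.}
Let $R$ be uniform on $\{0,1\}^n$. The \emph{Chow polytope} consists of the vectors
\[
\big(\E f(R),\ \E[f(R)(2R_1-1)],\dots,\E[f(R)(2R_n-1)]\big),\qquad f:\{0,1\}^n\to[0,1].
\]
Deciding whether a rational vector $(c_0,c_1,\dots,c_n)$ belongs to it is $\#$P-hard under Turing reductions \citep{GNR}.

We may assume that $0<c_0\leqslant1$ and $|c_i|\leqslant c_0$, as the other cases are trivial. The polytope is convex and invariant under changing the sign of any coordinate $i\geqslant1$. So the vector belongs to it if and only if some $f$ has $\E f=c_0$ and $\E[f\cdot(2R_i-1)]\geqslant|c_i|$ for all $i$.

Take the screening problem with $n$ one-test stages, $p_i=1/2$ and $\theta_i=(c_0+|c_i|)/(2c_0)$. A plan is simply an acceptance function $f$, and feasibility is preserved when $f$ is scaled down. Membership is therefore equivalent to $F\geqslant c_0$. Also $F\geqslant2^{-n}>0$, because the plan may accept only when all tests are flagged.

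Let $D_0$ be the denominator of $c_0$. By Lemma \ref{lem:lp}, either $F\geqslant c_0$ or $F\leqslant c_0-1/(D_0\Lambda)$. Apply Lemma \ref{lem:tr} with $\eta:=1/(2D_0\Lambda)$. The resulting instance has distinct means, and membership is equivalent to $W^*\geqslant\frac G2(c_0-\eta+T-n-2)$. \qed

\paragraph{Proof of Theorem \ref{thm:dis}, part 2.}
The hardness reductions in Theorem \ref{thm:main} and in part 1 use the instance only through \eqref{eq:tr}, and spreads preserve means. It is thus enough to construct a $\zeta$-spread with piecewise constant densities that are positive on $[-G-1,G+1]$.

For each action, cut this interval into cells at the midpoints between consecutive values of its reward. Conditional on the value $x$, whose cell has midpoint $m$, draw $\tilde X_i$ as follows. With probability $\xi$, it is uniform on the cell. Otherwise it is uniform on the interval of length $\xi$ centered at $x-\xi(m-x)/(1-\xi)$. The conditional mean is $x$.

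Let $\delta$ be the smallest distance from a reward value to the boundary of its cell, and take $\xi:=\min\{\delta,\zeta\}/(10(G+1))$. The short interval then lies within distance $5\xi(G+1)<\delta$ of $x$, so it is inside the cell and $X_i$ is a function of $\tilde X_i$. Moreover, $\E|\tilde X_i-X_i|\leqslant7\xi(G+1)\leqslant\zeta$. All numbers have polynomial length, and rescaling to $[0,1]$ completes the proof. \qed

\end{document}
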